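\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mO}{\mathsf{O}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\Xe}{X^{\mathrm{exc}}}
\newcommand{\convdis}{\overset{d}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the looptree limit for Boltzmann outerplanar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

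\begin{document}

\begin{abstract}
Stef\'ansson and Stufler proved that critical outerplanar maps with heavy-tailed face weights converge, after rescaling, to the $\alpha$-stable looptree. We give a short proof of this theorem. The edges of the map are arranged in a single plane tree, and a deterministic inequality compares the map with the looptree of that tree. No information on the shape of the blocks or of the boundary is needed. The argument only requires the weights to have a regularly varying tail, and it corrects the slowly varying factor in the scaling sequence.
\end{abstract}

\maketitle

\section{Introduction}

A planar map is outerplanar when its outer face touches every vertex. Such maps have a tree-like structure, which appears in the encodings by two-coloured trees of Bonichon, Gavoille and Hanusse~\cite{BGH} and by lattice paths of Geffner and Noy~\cite{GN}. Caraceni~\cite{Ca} used the first of these to show that large uniform outerplanar maps converge to the Brownian tree. Stufler~\cite{St} gave a second proof by cutting the map into its blocks, which are dissections of polygons.

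Other limits arise when the inner faces are weighted according to their degrees. Stef\'ansson and Stufler~\cite[Thm.~3.2]{SS} found critical weights for which the limit is the $\alpha$-stable looptree of Curien and Kortchemski~\cite{CK}, where $1<\alpha<2$. Their proof also goes through the blocks. Local subexponential estimates, condensation theorems for subcritical trees and a theorem on Gibbs partitions show that a large block resembles a circle. An argument with the stable excursion shows that the small blocks are negligible. This reduces the map to a multiple of its boundary, which is then treated by limit theorems for trees conditioned on their number of leaves. S\'enizergues, Stef\'ansson and Stufler~\cite{SSS} later proved a general invariance principle for decorated trees, which also accounts for measures and applies to outerplanar maps~\cite[Sec.~7.2]{SSS}. It likewise needs the limit of a large block and a bound on the small ones.

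The proof given here needs neither. We arrange the \emph{edges} of the map in a plane tree, in such a way that each inner face becomes one loop of the associated looptree. A deterministic bound in terms of the height of the tree compares the map with this looptree, and no stretch factor appears. In depth-first order the tree splits into short runs, one for each vertex of the map other than the root vertex. The runs are the steps of a random walk conditioned to make an excursion of fixed length. The theorem then follows from Duquesne's theorem for Galton--Watson trees with $n$ vertices~\cite{Du}, the local limit theorem, and the invariance principle for looptrees~\cite{CK} on which \cite{SS} also relies. These results are stated in Section~\ref{ss:trees}, and none of them concerns maps. No result of~\cite{SS} is used.

Two ideas are borrowed. Curien and Kortchemski obtained the limit of Boltzmann dissections~\cite[Cor.~1.3]{CK} by comparing a dissection with the looptree of its dual tree, and our deterministic bound extends that comparison to maps with cutvertices. Merging nodes into runs, in order to pass to a Galton--Watson tree of fixed size, goes back to Minami~\cite{Mi} and Rizzolo~\cite{Ri}. The chord-restricted components of dissections in~\cite{SS} are runs of this kind. Our encoding merely combines two standard decompositions. The new observation is that, once they are combined, the blocks no longer have to be studied.

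\section{Notation}

\subsection{Face-weighted outerplanar maps}\label{ss:maps}

All maps are outerplanar and have neither loops nor multiple edges. They are rooted at an oriented edge having the outer face on its right, or equivalently at a corner of the outer face, which we call an \emph{outer corner}. An oriented edge leads from its \emph{origin} to its \emph{tip}, and the origin of a map is that of its root edge. A single vertex also counts as a map. We regard a map $O$ as its vertex set with the graph distance $d_O$.

Fix non-negative weights $(\iota_k)_{k\ge3}$ and put
\[
\omega(O)=\prod_{F\text{ inner face of }O}\iota_{\deg F},
\qquad
s(z)=\sum_{k\ge1}\iota_{k+2}z^k .
\]
We assume throughout that the radius of convergence $r$ of $s$ lies in $(0,\infty)$. The random map $\mO_n$ is chosen among the maps with $n$ vertices with probability proportional to $\omega$.

A \emph{dissection} is a single edge or a polygon with non-crossing chords. The blocks of an outerplanar map are dissections, and none of them lies in an inner face of another. Thus the number of outer corners at a vertex equals the number of blocks containing it. We call a map \emph{planted} if its origin lies in exactly one block. We use two standard bijective decompositions, see~\cite{St} for the first.

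\begin{itemize}
\item[(D1)] \emph{Cutting at vertices.} A map is an ordered, possibly empty, sequence of planted maps glued at their origins. A planted map is a dissection, its \emph{root block}, with an arbitrary map attached by its origin to each non-origin vertex.
\item[(D2)] \emph{Removing the root edge.} In a dissection $D$ that is not a single edge, the face to the left of the root edge is bounded by that edge and by a path $e_1,\dots,e_{k+1}$ from its origin to its tip, with $k\ge1$. The rest of $D$ consists of arbitrary dissections $D_1,\dots,D_{k+1}$ rooted at $e_1,\dots,e_{k+1}$. Each non-origin vertex of $D$ is a non-origin vertex of exactly one $D_i$.
\end{itemize}

Let $\cD(z)$ be the generating series of weighted dissections, where $z$ marks the non-origin vertices. By (D2),
\begin{equation}\label{eq:D}
\cD(z)=z+\cD(z)\,s(\cD(z)).
\end{equation}
As in~\cite{SS}, let $\phi_\cO=1/(1-\cD)$, write $\rho$ for its radius of convergence, and set
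\[
\psi_\cO(x)=\frac{x\phi_\cO'(x)}{\phi_\cO(x)},
\qquad
\nu_\cO=\lim_{x\nearrow\rho}\psi_\cO(x)\in(0,\infty].
\]
The limit exists because $\psi_\cO$ is increasing.

\subsection{Plane trees and looptrees}\label{ss:trees}

The vertices of a plane tree $\tau$ are called \emph{nodes}. We write $|\tau|$ for their number, $\He(\tau)$ for the height and $d_\tau$ for the graph distance. The \L ukasiewicz path $(W_j(\tau))_{0\le j\le|\tau|}$ starts at $0$, and its $j$th step is the number of children of the $j$th node in depth-first order, minus one. This identifies plane trees with the paths that have steps in $\{-1,0,1,\dots\}$ and reach $-1$ for the first time at their last step.

The \emph{family} of a node consists of the node followed by its children from left to right. The looptree $\sL(\tau)$ is the graph on the nodes of $\tau$ in which the members of each family are joined in a cycle, in this order.

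Fix $1<\alpha<2$. Let $X$ be the spectrally positive stable process with $\EE[e^{-\lambda X_1}]=e^{\lambda^\alpha}$, whose L\'evy measure is $\Gamma(-\alpha)^{-1}x^{-\alpha-1}\,dx$ on $(0,\infty)$. Let $\Xe$ be its normalized excursion and $\sL_\alpha$ the stable looptree coded by $\Xe$ as in~\cite[Sec.~2]{CK}. Paths converge in the Skorokhod $J_1$ topology on $[0,1]$. Metric spaces converge for the Gromov--Hausdorff distance $\dGH$, which is half the infimum of the distortions of correspondences. We quote the following results.

\begin{theorem}[{Curien and Kortchemski~\cite[Thm.~4.1]{CK}}]\label{te:CK}
Let $\tau_n$ be random plane trees and $a_n$ positive numbers such that
\[
\big(a_n^{-1}W_{\lfloor t|\tau_n|\rfloor}(\tau_n)\big)_{0\le t\le1}\convdis\Xe
\qquad\text{and}\qquad
\He(\tau_n)=o_p(a_n).
\]
Then $(\sL(\tau_n),a_n^{-1}d_{\sL(\tau_n)})\convdis(\sL_\alpha,d_{\sL_\alpha})$.
\end{theorem}

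\begin{theorem}\label{te:walk}
Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ non-negative integers with mean $1$ that take each of the values $0$ and $1$ with positive probability. Suppose that $\PP(\xi>x)$ is regularly varying with index $-\alpha$, and that $n\PP(\xi>a_n)\to1/(\alpha\Gamma(-\alpha))$. Put
\begin{equation}\label{eq:S}
S_i=\sum_{j=1}^i(\xi_j-1),
\qquad
\cE_n=\{S_1,\dots,S_{n-1}\ge0,\ S_n=-1\}.
\end{equation}
\begin{enumerate}
\item The sequence $a_n$ is regularly varying with index $1/\alpha$, and $a_n\PP(S_n=-1)$ tends to a positive constant.
\item Conditionally on $\cE_n$, we have $(a_n^{-1}S_{\lfloor nt\rfloor})_{0\le t\le1}\convdis\Xe$, and the tree $T_n$ with \L ukasiewicz path $(S_i)_{0\le i\le n}$ has height $O_p(n/a_n)$.
\end{enumerate}
\end{theorem}

The choice of $a_n$ is the one for which $S_n/a_n\convdis X_1$. Part (1) is the classical local limit theorem~\cite[Thm.~4.2.1]{IL}. Part (2) is due to Duquesne~\cite[Thm.~3.1 and Sec.~4]{Du}; see also~\cite{Ko}.

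\section{The $\alpha$-stable looptree regime}

The looptree appears when $\nu_\cO=1$. The following explicit form of this condition was given in~\cite[Lem.~3.1]{SS}. We prove it from the definition in Section~\ref{ss:crit}.

\begin{lemma}\label{le:crit}
We have $\nu_\cO=1$ if and only if
\begin{equation}\label{eq:crit}
r<1,\qquad s(r)<1,\qquad \frac{r}{1-r}+\frac{rs'(r)}{1-s(r)}=1 .
\end{equation}
\end{lemma}

\begin{theorem}\label{te:main}
Suppose that $\nu_\cO=1$ and that $q(x)=\sum_{k>x}\iota_{k+2}r^k$ is regularly varying with index $-\alpha$, where $1<\alpha<2$. Choose $a_n$ such that
\begin{equation}\label{eq:an}
n\,q(a_n)\to\frac{1-s(r)}{\alpha\Gamma(-\alpha)} .
\end{equation}
Then, in the Gromov--Hausdorff sense,
\[
(\mO_n,a_n^{-1}d_{\mO_n})\convdis(\sL_\alpha,d_{\sL_\alpha}).
\]
\end{theorem}

This covers all the weights of~\cite[Thm.~3.2]{SS}, which have the form $\iota_{k+2}=L_kk^{-\alpha-1}r^{-k}$ with $(L_k)$ slowly varying. Indeed, Karamata's theorem gives $q(x)\sim\alpha^{-1}L_{\lfloor x\rfloor}x^{-\alpha}$ for these weights, and \eqref{eq:an} becomes
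\begin{equation}\label{eq:anL}
a_n\sim\left(\frac{nL_{\lfloor a_n\rfloor}\Gamma(-\alpha)}{1-s(r)}\right)^{1/\alpha}.
\end{equation}

\begin{remark}
The scaling sequence printed in the arXiv version of~\cite{SS} has $L_n$ where \eqref{eq:anL} has $L_{\lfloor a_n\rfloor}$. The two sequences are equivalent when $L_{\lfloor a_n\rfloor}\sim L_n$, for instance when $L_k$ tends to a positive constant. In every other case the printed sequence has to be replaced by \eqref{eq:anL}. The reason is that the diameter of $\sL_\alpha$ is almost surely positive and finite, so the convergence determines the scaling sequence up to asymptotic equivalence.

Such cases do occur. Take $L_k=c\log(k+1)$. Then $s(r)$ and $rs'(r)$ are proportional to $c$ and do not depend on $r$, so for small $c>0$ some $r\in(0,1/2)$ solves \eqref{eq:crit}. Here $L_{\lfloor a_n\rfloor}/L_n\to1/\alpha$, and the printed sequence leads to the limit $(\sL_\alpha,\alpha^{-1/\alpha}d_{\sL_\alpha})$.
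\end{remark}

We first prove Theorem~\ref{te:main} for the random planted map $\mP_n$, chosen with probability proportional to $\omega$ among the planted maps with $n$ non-origin vertices. Moving the root then transfers the result to $\mO_{n+1}$.

\section{A tree-like representation}

\subsection{The tree of edges}

A plane tree with black and white nodes is \emph{admissible} if every white node has at least two children. In the following encoding, white nodes stand for faces and black nodes for vertices.

\begin{lemma}\label{le:bij}
There is a bijection $P\mapsto\tau(P)$ from planted maps to admissible trees. The nodes of $\tau(P)$ are the edges of $P$, each with an orientation, and the following hold.
\begin{enumerate}
\item[(a)] The family of a white node lists the sides of an inner face in cyclic order. Every inner face arises from exactly one white node.
\item[(b)] Every non-origin vertex $v$ is the tip of exactly one black node. All children of this node are incident to $v$. If there are $g$ of them, then $v$ lies in $g+1$ blocks.
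\item[(c)] Let $P_e$ consist of a node $e$ and its descendants. A vertex that is incident to an edge in $P_e$ and to an edge outside $P_e$ is an endpoint of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The root of $\tau(P)$ is the root edge of $P$. Let $D$ be the root block.

If $D$ is a single edge, colour the root black. By (D1), the rest of $P$ is an arbitrary sequence $P_1,\dots,P_g$ of $g\ge0$ planted maps, whose common origin is the tip of the root edge.

Otherwise colour the root white and split $D$ into $D_1,\dots,D_{k+1}$ by (D2). Let $P_i$ be $D_i$ together with the maps that (D1) attaches to $D$ at the non-origin vertices of $D_i$. Every attached map is used exactly once, so $P_1,\dots,P_{k+1}$ is an arbitrary sequence of at least two planted maps.

In both cases the colour and the sequence $(P_i)$ determine $P$, and we take the trees $\tau(P_i)$ as the subtrees of the root. Admissible trees obey the same recursion, so this is a bijection.

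Properties (a) and (b) follow by induction. For (b), note that a non-origin vertex of $P_i$ lies in as many blocks of $P_i$ as of $P$. Property (c) is void for the root, and it holds by construction for the root edge $e_i$ of $P_i$. Let $e$ be any other edge of $P_i$. A vertex of $P_e$ that is incident to an edge outside $P_i$ is then also incident to $e_i\in P_i\setminus P_e$. Hence (c) for $e$ in $P$ follows from (c) for $e$ in $P_i$.
\end{proof}

For example, a triangle becomes a white root with two black leaves, and a planted tree is coded by black nodes only.

\subsection{Independent runs}\label{ss:runs}

List the nodes of an admissible tree in depth-first order and cut the list after each black node. The last node is a leaf and hence black. A tree with $n$ black nodes therefore splits into $n$ \emph{runs}, each made of $m\ge0$ white nodes and then one black node. We record a run as $(k_1,\dots,k_m;g)$ when its \L ukasiewicz steps are
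\[
k_1,\ \dots,\ k_m,\ g-1,\qquad k_j\ge1,\quad g\ge0 .
\]
Its white nodes correspond to faces of degrees $k_1+2,\dots,k_m+2$.

Assume \eqref{eq:crit}. Take independent random variables $M,G,K_1,K_2,\dots$ with
\[
\PP(M=m)=(1-s(r))s(r)^m,\qquad
\PP(G=g)=(1-r)r^g,\qquad
\PP(K_j=k)=\frac{\iota_{k+2}r^k}{s(r)}
\]
for $m,g\ge0$ and $k\ge1$. They define a random run $(K_1,\dots,K_M;G)$, for which we set
\[
\xi=K_1+\dots+K_M+G,\qquad R=\xi-\max_{j\le M}K_j\qquad(\max\emptyset=0).
\]
The equation in \eqref{eq:crit} says precisely that $\EE[\xi]=1$. Now take $n$ independent copies of this run. Write $M_i,G_i,\xi_i,R_i$ for the quantities belonging to the $i$th copy, and define $S_i$ and $\cE_n$ by~\eqref{eq:S}.

\begin{lemma}\label{le:sample}
The $n$ runs code an admissible tree $\tau_n$ if and only if $\cE_n$ occurs. Conditionally on $\cE_n$, the tree $\tau_n$ has the law of $\tau(\mP_n)$, and the tree $T_n$ with \L ukasiewicz path $(S_i)_{0\le i\le n}$ satisfies
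\begin{equation}\label{eq:height}
\He(\tau_n)\le(\He(T_n)+1)\max_{i\le n}(M_i+1).
\end{equation}
\end{lemma}

\begin{proof}
The concatenated path is at $S_i$ after the $i$th run, and only the last step of a run can be negative. This proves the first claim.

A run takes the value $(k_1,\dots,k_m;g)$ with probability $(1-s(r))(1-r)\,r^{k_1+\dots+k_m+g}\prod_j\iota_{k_j+2}$. On $\cE_n$ we have $\xi_1+\dots+\xi_n=n-1$. By Lemma~\ref{le:bij}, a planted map $P$ with $n$ non-origin vertices is therefore obtained with probability
\[
(1-s(r))^n(1-r)^nr^{n-1}\omega(P),
\]
which is proportional to $\omega(P)$.

Within a run, each white node is followed by its first child. Contracting the tree edge between them preserves the depth-first order and adds up their two steps. Contracting all runs thus turns $\tau_n$ into $T_n$. An ancestral line of $\tau_n$ meets at most $\He(T_n)+1$ runs, which gives \eqref{eq:height}.
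\end{proof}

From now on $\mP_n$ and $\tau_n=\tau(\mP_n)$ are built from the runs conditioned on $\cE_n$.

\section{Proofs in the $\alpha$-stable looptree regime}

\subsection{Proof of Lemma~\ref{le:crit}}\label{ss:crit}

By \eqref{eq:D}, the series $\cD$ is the inverse of $y\mapsto y(1-s(y))$ near $0$, so $\rho>0$. Let $0<x<\rho$ and $y=\cD(x)$. Then $x\le y<1$, and \eqref{eq:D} gives $s(y)<1$. As $x\nearrow\rho$, the value $y$ therefore increases strictly to some $t\le\min(r,1)$. Differentiating $x=y(1-s(y))$ and using $\psi_\cO(x)=x\cD'(x)/(1-y)$, we find
\begin{equation}\label{eq:psi}
\frac1{\psi_\cO(x)}\,\frac{y}{1-y}+\frac{ys'(y)}{1-s(y)}=1 .
\end{equation}

Suppose that $\nu_\cO<\infty$. Then $t<1$ by \eqref{eq:psi}, and $s(t)<1$ because $t(1-s(t))=\rho>0$. In the limit,
\begin{equation}\label{eq:nu}
\frac1{\nu_\cO}\,\frac{t}{1-t}+\frac{ts'(t)}{1-s(t)}=1 .
\end{equation}
In particular $1-s(t)-ts'(t)>0$. If $t<r$, the inverse function theorem would continue $\cD$, and hence $\phi_\cO$, analytically across $\rho$. This contradicts Pringsheim's theorem, so $t=r$. Thus $\nu_\cO=1$ implies \eqref{eq:crit}.

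Conversely, \eqref{eq:crit}, \eqref{eq:psi} and $y\le r$ give $\psi_\cO(x)\le1$. So \eqref{eq:nu} holds with $t=r$, and comparing it with \eqref{eq:crit} yields $\nu_\cO=1$. \qed

\subsection{Proof of Theorem~\ref{te:main}}

The hypotheses of the theorem are in force for the rest of the paper. For an admissible tree $\tau$, let $\Delta(\tau)$ be one plus the largest number of children of a \emph{black} node. We need three lemmas, the first of which is deterministic.

\begin{lemma}\label{le:GH}
For every planted map $P$ with tree $\tau=\tau(P)$,
\[
\dGH(P,\sL(\tau))\le1+\Delta(\tau)\He(\tau).
\]
\end{lemma}

\begin{lemma}\label{le:path}
We have $\Delta(\tau_n)\He(\tau_n)=o_p(a_n)$ and $(a_n^{-1}W_{\lfloor t|\tau_n|\rfloor}(\tau_n))_{0\le t\le1}\convdis\Xe$.
\end{lemma}

\begin{lemma}\label{le:root}
The total variation distance between the laws of $\mO_{n+1}$ and $\mP_n$, viewed as metric spaces up to isometry, tends to zero.
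\end{lemma}

By Lemma~\ref{le:path} and Theorem~\ref{te:CK}, the looptree $\sL(\tau_n)$ rescaled by $a_n^{-1}$ converges to $\sL_\alpha$. By Lemmas~\ref{le:GH} and~\ref{le:path} we have $\dGH(\mP_n,\sL(\tau_n))=o_p(a_n)$, so $\mP_n$ has the same scaling limit. By Lemma~\ref{le:root}, so does $\mO_{n+1}$. Since $a_{n+1}\sim a_n$, the theorem follows. \qed

\subsection{Proving Lemma~\ref{le:GH}}

Write $d_\sL$ for the distance in $\sL(\tau)$ and $\Delta=\Delta(\tau)$. For edges $e,e'$ of $P$, let $\delta(e,e')$ be the smallest distance in $P$ between an endpoint of $e$ and an endpoint of $e'$. We claim that
\begin{equation}\label{eq:compare}
\delta(e,e')\le d_\sL(e,e')\le\delta(e,e')+\Delta\,d_\tau(e,e').
\end{equation}
This implies the lemma. Indeed, let each vertex correspond to the edges incident to it. If $x,x'$ correspond to $e,e'$, then $d_P(x,x')$ lies between $\delta(e,e')$ and $\delta(e,e')+2$. As $d_\tau\le2\He(\tau)$, the distortion is at most $2+2\Delta\He(\tau)$.

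By Lemma~\ref{le:bij}(a,b), neighbours in $\sL(\tau)$ are edges of $P$ with a common endpoint. This gives the lower bound in \eqref{eq:compare}. We prove the upper bound by induction on $d_\tau(e,e')$. It is trivial for $e=e'$, so let $e\ne e'$.

\emph{Case 1: both belong to the family of a black node.} This family has at most $\Delta$ members, so $d_\sL(e,e')\le\Delta$.

\emph{Case 2: both belong to the family $u,e_1,\dots,e_{k+1}$ of a white node $u$.} These edges are the sides of a face. We check that $P$ offers no shortcut between vertices of this face. Partition the edges of $P$ into $P_{e_1},\dots,P_{e_{k+1}}$ and the set of all remaining edges. Each part contains exactly one side of the face. By Lemma~\ref{le:bij}(c), applied to the $e_i$ and to $u$, a part meets the other parts and the face only at the endpoints of its side. In a path between two vertices of the face, every maximal stretch within one part can therefore be deleted or replaced by that side. So $\delta(e,e')$ is attained along the face, and following the corresponding loop gives $d_\sL(e,e')\le\delta(e,e')+1$.

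\emph{Case 3: no family contains both.} We may assume that $e$ is at least as far from the root of $\tau$ as $e'$. Let $f$ be the parent of $e$. Then $e\in P_f$ and $e'\notin P_f$, so $f$ is an interior node of the path from $e$ to $e'$ in $\tau$. By Lemma~\ref{le:bij}(c), every path in $P$ from an endpoint of $e$ to an endpoint of $e'$ visits an endpoint of $f$. Hence
\[
\delta(e,f)+\delta(f,e')\le\delta(e,e'),
\qquad
d_\tau(e,f)+d_\tau(f,e')=d_\tau(e,e').
\]
The bound follows from the induction hypothesis for $(e,f)$ and $(f,e')$ and the triangle inequality for~$d_\sL$. \qed

\subsection{Proving Lemma~\ref{le:path}}

The path $W(\tau_n)$ arises from $(S_i)$ by breaking each step into the steps of a run. This does not affect the limit as long as no run contains two large steps. We begin with a single run.

\begin{lemma}\label{le:one}
We have $\EE[R^p]<\infty$ for $1\le p<2\alpha$, and $\PP(\xi>x)\sim q(x)/(1-s(r))$ as $x\to\infty$.
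\end{lemma}

\begin{proof}
Pairing one maximal term among $K_1,\dots,K_M$ with each of the others shows that
\[
R\le G+\sum_{i<j\le M}\sqrt{K_iK_j}.
\]
By Minkowski's inequality given $M$, the $p$th moment of the sum is at most $\EE[M^{2p}]\,\EE[K_1^{p/2}]^2$. This is finite because $p/2<\alpha$. As $G$ is geometric, the first claim follows.

Let $K^*=\max_{j\le M}K_j$. By dominated convergence,
\[
\PP(K^*>x)=\EE\big[1-(1-\PP(K_1>x))^M\big]\sim\EE[M]\,\PP(K_1>x)=\frac{q(x)}{1-s(r)}.
\]
For $0<\epsilon<1$ we have
\[
\PP(K^*>x)\le\PP(\xi>x)\le\PP(K^*>(1-\epsilon)x)+\PP(R>\epsilon x).
\]
The last term is $o(q(x))$, by the first claim with some $p>\alpha$. Divide by $q(x)$, let $x\to\infty$, and then let $\epsilon\to0$.
\end{proof}

The variable $\xi$ has mean $1$ and takes the values $0$ and $1$ with positive probability. By Lemma~\ref{le:one}, Theorem~\ref{te:walk} thus applies with the sequence $a_n$ of \eqref{eq:an}.

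We turn to the conditioned runs. Let $\cA_n$ be the event that $\max_{i\le n}(M_i+G_i)\le\log^2n$ and that, for each of the three sequences $U_i=M_i$, $U_i=G_i$ and $U_i=\mathbf 1_{\{G_i=0\}}$,
\[
\max_{j\le n}\big|U_1+\dots+U_j-j\,\EE[U_1]\big|\le n^{2/3}.
\]
Here $\EE[U_1]$ is the unconditioned mean.

\begin{lemma}\label{le:many}
We have $\PP(\cA_n^c\mid\cE_n)=o(1/n)$. Conditionally on $\cE_n$, we have $\max_{i\le n}R_i=o_p(a_n)$.
\end{lemma}

\begin{proof}
If $S_n=-1$, then exactly one of the $n$ cyclic shifts of the runs satisfies $\cE_n$, by the cycle lemma~\cite[Lem.~6.1]{Pi}. So $\PP(B\cap\cE_n)=n^{-1}\PP(B\cap\{S_n=-1\})$ for every event $B$ that is invariant under these shifts. By Theorem~\ref{te:walk}(1) there is a constant $C$ such that, for large $n$ and all such $B$,
\begin{equation}\label{eq:cyc}
\PP(\cE_n)\ge n^{-2}
\qquad\text{and}\qquad
\PP(B\mid\cE_n)\le Ca_n\PP(B).
\end{equation}

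Since $M$ and $G$ are geometric, Chernoff's inequality and a union bound show that $\PP(\cA_n^c)$ decays faster than any power of $n$. The first claim follows from the first bound in \eqref{eq:cyc}.

Since $\alpha>1$, we may choose $p$ with $\alpha+1<p<2\alpha$. For $\epsilon>0$, the second bound in \eqref{eq:cyc} and Lemma~\ref{le:one} give
\[
\PP\Big(\max_{i\le n}R_i>\epsilon a_n\,\Big|\,\cE_n\Big)
\le Ca_n\,n\,\frac{\EE[R^p]}{(\epsilon a_n)^p}
=n^{1-(p-1)/\alpha+o(1)}\to0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:path}]
We work conditionally on $\cE_n$, and by Lemma~\ref{le:many} we may assume that $\cA_n$ occurs. Then \eqref{eq:height} and Theorem~\ref{te:walk}(2) give
\[
\Delta(\tau_n)\He(\tau_n)\le(1+\log^2n)^2(\He(T_n)+1)=O_p\big(n(\log n)^4/a_n\big).
\]
This is $o_p(a_n)$, since $a_n=n^{1/\alpha+o(1)}$ and $\alpha<2$.

Write $W=W(\tau_n)$ and $N=|\tau_n|$. The $i$th run ends at time $t_i=\sum_{j\le i}(M_j+1)$, and $W_{t_i}=S_i$. Select one step in each run: a largest white step if the run has white nodes, and its only step otherwise. The absolute values of the unselected steps of run $i$ add up to at most $R_i+1$. Let $\theta_i\in(t_{i-1},t_i]$ be the index of the selected step, and put $\theta_0=0$. The event $\cE_n$ forces $\xi_n=0$, so the last run has a single step and $\theta_n=N$.

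If $\theta_i\le j<\theta_{i+1}$, then the steps between the times $j$ and $t_i$ are unselected and belong to a single run. Hence $|W_j-S_i|\le1+\max_{l\le n}R_l$. Let $\lambda$ be the increasing homeomorphism of $[0,1]$ that interpolates linearly between the values $\lambda(i/n)=\theta_i/N$. We obtain
\[
\sup_{0\le t\le1}\big|W_{\lfloor N\lambda(t)\rfloor}-S_{\lfloor nt\rfloor}\big|\le1+\max_{l\le n}R_l=o_p(a_n).
\]
On $\cA_n$ we have $\theta_i=(1+\EE[M])\,i+O(n^{2/3})$ uniformly in $i\le n$, and so $\sup_t|\lambda(t)-t|=O(n^{-1/3})$. The Skorokhod distance between $(a_n^{-1}W_{\lfloor Nt\rfloor})_t$ and $(a_n^{-1}S_{\lfloor nt\rfloor})_t$ therefore tends to zero in probability. The second process converges to $\Xe$ by Theorem~\ref{te:walk}(2).
\end{proof}

\subsection{Proving Lemma~\ref{le:root}}

For a map $O$ with $n+1\ge2$ vertices, let $\ell$ be its number of outer corners and $c$ the number of vertices with exactly one outer corner. We have $c\ge1$, because a leaf of a spanning tree is not a cutvertex. Put $Z(O)=\ell/c$.

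Consider the class of maps obtained from $O$ by moving the root around the outer face. Moving it to the next corner defines a transitive action of $\mathbb Z/\ell\mathbb Z$ on this class, so the $\ell$ outer corners produce each member equally often. The proportion of planted maps in the class is therefore $1/Z(O)$. The weight, the metric space and $Z$ are constant on the class. Summing over classes, we obtain
\begin{equation}\label{eq:density}
\EE[f(\mO_{n+1})]=\frac{\EE[f(\mP_n)Z(\mP_n)]}{\EE[Z(\mP_n)]}
\end{equation}
for every bounded function $f$ of the isometry class.

The origin of $\mP_n$ has one outer corner. By Lemma~\ref{le:bij}(b), the other vertices have $G_1+1,\dots,G_n+1$ outer corners. Thus
\[
Z(\mP_n)=\frac{n+1+G_1+\dots+G_n}{1+\#\{i\le n:G_i=0\}}.
\]
On $\cA_n$ this equals $(1-r)^{-2}+O(n^{-1/3})$. It never exceeds $2n$, because $\sum_iG_i\le\sum_i\xi_i=n-1$. By Lemma~\ref{le:many}, it follows that $Z(\mP_n)\to(1-r)^{-2}$ in $L^1$. The density $Z(\mP_n)/\EE[Z(\mP_n)]$ in \eqref{eq:density} therefore tends to $1$ in $L^1$, which proves the lemma. \qed

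\end{document}
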